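\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}.}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\pop}{\parallel}
\newcommand{\sym}[2]{#1{::}#2}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\main}{\mathcal{X}}
\newcommand{\fam}{\mathcal{Z}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\Av}{\mathit{Av}}
\newcommand{\exptime}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\nexptime}{\ensuremath{\mathsf{NEXPTIME}}}
\newcommand{\conexptime}{\ensuremath{\mathsf{coNEXPTIME}}}
\newcommand{\oldbound}{\ensuremath{\mathsf{co2NEXPTIME}^{\mathsf{NP}}}}

\title{Containment of Shape Expression Schemas\\ is coNEXPTIME-Complete}
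\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shape expression schemas (ShEx) describe sets of RDF graphs. A schema defines recursive types by regular bag expressions, which constrain the unordered collection of edges leaving a node. Staworko and Wieczorek showed that containment of two schemas is \conexptime-hard and belongs to \oldbound, and left its exact complexity open.

We prove that the problem is \conexptime-complete, even with Boolean connectives and stratified negation. Smallest counter-examples have doubly exponential size in the worst case, whereas the previous upper bound was triply exponential. The proof adapts an idea of Bozga, Iosif and Zuleger: the parses of an unordered collection are the monomials of a product of linear terms, and these monomials have a matroid-like structure. We also extend the \exptime{} bound known for shape graphs to schemas with either binary repetition bounds or disjunction, and show that the two features together make containment \conexptime-hard.
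\end{abstract}

\section{Introduction}

Shape expression schemas (ShEx) are one of the two main schema languages for RDF data~\cite{ICDT15,BLP17,Ahmetaj26}. A schema assigns types to the nodes of an edge-labeled graph. Each type is defined by a regular expression over edge labels and types of successors. Since edges are unordered, the expression denotes a set of bags (multisets). Schemas thus resemble nondeterministic automata on unordered trees, except that they run on graphs with cycles, under a greatest fixpoint semantics.

The basic static analysis problem is \emph{containment}: does every graph that satisfies one schema also satisfy another? Its difficulty comes from nondeterminism. A successor may have any of exponentially many sets of types, and a node fails a type only if \emph{every} way of selecting one type per outgoing edge gives a bag outside a given semilinear set.

Staworko and Wieczorek~\cite{SW19} proved that containment is \exptime-complete for \emph{shape graphs}. In this class, expressions have no disjunction, and the only repetitions are $?$, $+$ and $*$ applied to single symbols. For general schemas they proved \conexptime-hardness and membership in \oldbound, the latter through counter-examples of triply exponential size.\footnote{We quote the bounds for general schemas from the preprint version of~\cite{SW19}, and the result on shape graphs from the conference version.} As far as we know, these bounds have not been improved, and their question has remained open: \emph{what is the exact complexity of ShEx containment?}

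\paragraph{Contributions}
First, we show that containment is \conexptime-complete (Theorem~\ref{thm:main}). The upper bound also covers the Boolean connectives and stratified negation of ShEx~2.0~\cite{BLP17}, which are not treated in~\cite{SW19}. If containment fails, there is a counter-example of doubly exponential size, and this is optimal (Proposition~\ref{prop:large}).

Second, we examine where the jump from \exptime{} to \conexptime{} occurs. Shape graphs can be extended with binary repetition bounds, or with disjunction, without leaving \exptime{} (Theorem~\ref{thm:exp}). In the first case the left-hand schema may even be an arbitrary negation-free schema. However, containment of a schema of the first class in one of the second is already \conexptime-hard (Theorem~\ref{thm:hard}).

\paragraph{Related work}
Our starting point is the work of Bozga, Iosif and Zuleger~\cite{BIZ26} on regular grammars for series-parallel graphs. They write the parses of a parallel composition as a product of linear terms. An exchange property of its monomials gives a polynomial cut-off on the length of such products, and this saves one exponential over working with arbitrary sets of multisets. The \emph{signature} of a node in~\cite{SW19} is a product of the same form. The cut-off does not carry over to general schemas, because it relies on counting up to thresholds and periods, whereas a bag expression can compare unbounded quantities. The underlying structure does carry over. We use it through its rank function: the monomials are the integer bases of a polymatroid~\cite{Edmonds70}. A version of the cut-off itself is used in Lemma~\ref{lem:basic}.

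Haase and Hofman~\cite{HH16} proved that equivalence of commutative grammars is \conexptime-complete. Haase, Krishna, Madnani, Mishra and Zetzsche~\cite{HKMMZ24} eliminate a block of existential quantifiers from a Presburger formula in exponential time, by showing that a solvable integer program has a solution given by one of few affine functions of its right-hand side. Our formulas already have exponential size, so a direct use of their theorem costs two exponentials. Lemma~\ref{lem:elim} repeats their argument for a system with exponentially many rows but few unknowns, which is what the polymatroid provides.

Hausmann and Schr\"oder~\cite{HS22} reduce satisfiability in coalgebraic $\mu$-calculi to a problem about one node and its successors. Section~\ref{sec:cert} is a reduction of this kind, based on the breakpoint construction of Miyano and Hayashi~\cite{MH84}. The arithmetic modalities of~\cite{HS22} count a successor for every formula that it satisfies, so the selection of one type per edge does not arise there. Containment for the other main RDF schema language, SHACL, is studied in~\cite{PKM22,OOS26}.

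\paragraph{Definitions}
We write $[i,j]$ for the set of integers between $i$ and $j$, where $j$ may be $\infty$. For a vector $y$ indexed by a finite set $D$, and $B\subseteq D$, we put $y(B)=\sum_{s\in B}y_s$. Vectors are compared componentwise, and $e_s$ is the unit vector of $s\in D$. For a set $L$ of vectors, $j\cdot L$ is the set of sums of $j$ elements of $L$, with $0\cdot L=\{0\}$. Sizes are lengths of strings, with numbers in binary. \emph{Exponential in $n$} means $2^{n^{O(1)}}$.

\section{Shape Expression Schemas}

A \emph{graph} $G$ consists of a finite set $V$ of nodes and a set of edges from $V\times\Sigma\times V$. The alphabet $\Sigma$ is finite and is part of the input.

A \emph{bag} over a finite set $D$ of \emph{symbols} is a vector in $\nat^D$. \emph{Regular bag expressions} (RBEs) are given by
\[
E ::= \varepsilon \ \big|\ s \ \big|\ (E\mid E) \ \big|\ (E\pop E) \ \big|\ E^{[l,u]},
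\]
where $s\in D$, $l\in\nat$, $u\in\nat\cup\{\infty\}$ and $l\le u$. Their languages are $L(\varepsilon)=\{0\}$, $L(s)=\{e_s\}$ and
\begin{gather*}
L(E_1\mid E_2)=L(E_1)\cup L(E_2),\qquad L(E_1\pop E_2)=L(E_1)+L(E_2),\\
L(E^{[l,u]})=\textstyle\bigcup_{j\in[l,u]} j\cdot L(E).
\end{gather*}
The intervals $[0,1]$, $[1,\infty]$ and $[0,\infty]$ are abbreviated $?$, $+$ and $*$.

Following~\cite{BIZ26}, we write bags as monomials and alternatives as sums. A set $A\subseteq D$ gives the \emph{linear term} $\ell_A=\sum_{s\in A}s$. The \emph{monomials} of a \emph{linear product} $\ell_{A_1}\cdots\ell_{A_m}$ are the bags $e_{s_1}+\dots+e_{s_m}$ with $s_j\in A_j$. The product \emph{matches} $E$ if one of its monomials is in $L(E)$. It \emph{satisfies} a Boolean combination of RBEs if the combination is true when each $E$ is read as ``the product matches $E$''.

We use three immediate facts. Matching $E$ depends only on those symbols of each $A_j$ that occur in $E$. It is preserved when the sets $A_j$ grow. Finally, a product matches $E_1\pop E_2$ iff its factors can be split into two products matching $E_1$ and $E_2$.

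\begin{definition}
A \emph{schema} $S=(\Gamma,\delta,\main)$ has a finite set $\Gamma$ of \emph{types}, a set $\main\subseteq\Gamma$ of \emph{main types}, and a \emph{definition} $\delta(t)$ for each $t\in\Gamma$, written $t\to\delta(t)$. A definition is built with $\wedge$ and $\vee$ from literals $E$ and $\neg E$, where $E$ is an RBE over $\Sigma\times\Gamma$. There must be a \emph{level} function $\lambda:\Gamma\to\nat$ such that $\lambda(t')\le\lambda(t)$ if $t'$ occurs in $\delta(t)$, and $\lambda(t')<\lambda(t)$ if it occurs there in a negative literal. The schema is \emph{plain} if each definition is a single RBE and $\main=\Gamma$.
\end{definition}

The symbol $(a,t)$ is written $\sym{a}{t}$. Under a \emph{typing} $T:V\to2^\Gamma$, the \emph{product of a node} $v$ has one factor $\ell_{\{a\}\times T(w)}$ for each edge $(v,a,w)$.

The \emph{canonical typing} $T_G$ is computed level by level. Suppose the levels below $j$ are done, and give every node all types of level $j$. In each round $1,2,\ldots$, remove simultaneously each type $t$ of level $j$ from each node whose current product does not satisfy $\delta(t)$. Continue until nothing changes. For $t\notin T_G(v)$, let $\rho(v,t)\ge1$ be the round in which $t$ is removed from $v$. Definitions of level $j$ are monotone in the types of level $j$. Hence the result is the greatest assignment of level-$j$ types under which the product of each node satisfies the definitions of its level-$j$ types. The typing $T_G$ does not depend on the choice of $\lambda$~\cite[Lemma~2]{BLP17}.

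The \emph{language} $L(S)$ consists of the graphs $G$ such that $T_G(v)\cap\main\neq\emptyset$ for all nodes $v$. The \emph{containment problem} asks whether $L(S_1)\subseteq L(S_2)$, and a graph in $L(S_1)\setminus L(S_2)$ is a \emph{counter-example}. Plain schemas are exactly the schemas of~\cite{SW19}. General ones correspond to those of~\cite{BLP17}, without constraints on data values.

\begin{example}\label{ex:acyclic}
Let $\Sigma=\{a\}$ and consider the definitions
\[
\ty{any}\to(\sym{a}{\ty{any}})^*,\qquad
\ty{inf}\to\sym{a}{\ty{inf}}\pop(\sym{a}{\ty{any}})^*,\qquad
\ty{fin}\to\neg\big(\sym{a}{\ty{inf}}\pop(\sym{a}{\ty{any}})^*\big).
\]
Every node has type $\ty{any}$, and a node has type $\ty{inf}$ iff an infinite path starts in it. With $\main=\{\ty{fin}\}$, the language is the set of acyclic graphs.
\end{example}

\section{Certificates of Non-Containment}\label{sec:cert}

This section reduces containment to a question about the edges of a single node. It then shows that such a node may need doubly exponentially many edges.

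\subsection{Local Systems}

We group the edges of a node into finitely many \emph{kinds}. Given a set $K$ of kinds, a mapping $A:K\to2^D$ and multiplicities $x\in\nat^K$, let
\[
P_A(x)=\prod_{k\in K}\ell_{A(k)}^{\,x_k}.
\]

\begin{definition}
A \emph{local system} consists of finite sets $D$ and $K$ and a list of \emph{tests} $(E_i,A_i)$, each marked positive or negative, where $E_i$ is an RBE over $D$ and $A_i:K\to2^D$. A \emph{solution} is a vector $x\in\nat^K$ such that, for all $i$, the product $P_{A_i}(x)$ matches $E_i$ iff test $i$ is positive. The \emph{weight} of the system is $|D|+\lceil\log_2(|K|+1)\rceil+\sum_i\mathrm{size}(E_i)$.
\end{definition}

The number of kinds may be exponential in the weight. All bounds on local systems will be stated in terms of the weight.

\subsection{The Certificate of a Counter-Example}

Fix schemas $S_i=(\Gamma_i,\delta_i,\main_i)$, for $i=1,2$, with disjoint sets of types. Let $N$ be their total size, including $|\Sigma|$. We put $\Gamma=\Gamma_1\cup\Gamma_2$ and use $\delta$, $\lambda$, $T_G$ and $\rho$ for the union of the two schemas.

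Let $\Gamma^-$ be the set of types whose absence will have to be justified. If $S_1$ is negation-free, we take $\Gamma^-=\Gamma_2$ and give all types of $\Gamma_1$ level $0$. Otherwise $\Gamma^-=\Gamma$. In both cases, the definitions of types from $\Gamma^-$ mention only types from $\Gamma^-$.

The absence of a type cannot be justified circularly. In Example~\ref{ex:acyclic}, it is locally consistent to claim that no node of a cycle has type $\ty{inf}$, but the claim is false. We therefore keep track of pending claims.

A \emph{position} is a pair $q=(X,F)$, where $X\subseteq\Gamma$ meets $\main_1$ and the \emph{focus} $F$ is a subset of $\Gamma^-\setminus X$. There are at most $3^N$ positions. A \emph{kind for $q$} is a triple $k=(a,Y,R)$, where $a\in\Sigma$, the set $Y\subseteq\Gamma$ meets $\main_1$, and $R\subseteq(\Gamma^-\setminus X)\times(\Gamma^-\setminus Y)$ relates only types of equal level. It describes an $a$-edge to a node with types $Y$. A pair $(t,t')\in R$ allows the absence of $t$ at the source to rely on the absence of $t'$ at the target. The \emph{successor} of $q$ by $k$ is the position
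\[
\mathrm{succ}(q,k)=\begin{cases}
\big(Y,\ \{t'\mid (t,t')\in R\text{ for some }t\in F\}\big) & \text{if }F\neq\emptyset,\\
(Y,\ \Gamma^-\setminus Y) & \text{if }F=\emptyset.
\end{cases}
\]
For $t\in X\cup\Gamma^-$, the symbols that such an edge offers to $\delta(t)$ are
\[
A_t(k)=\begin{cases}
\{a\}\times Y & \text{if }t\in X,\\
\{a\}\times\big(Y\cup\{t'\in\Gamma^-\mid\lambda(t')=\lambda(t),\ (t,t')\notin R\}\big) & \text{if }t\in\Gamma^-\setminus X.
\end{cases}
\]
Let $W$ be a set of positions, and let $K$ be the set of kinds for $q$ whose successor is in $W$. We say that $W$ \emph{supports} $q$, with \emph{witness} $x\in\nat^K$, if
\begin{equation}\label{eq:support}
P_{A_t}(x)\text{ satisfies }\delta(t)\iff t\in X,\qquad\text{for all }t\in X\cup\Gamma^-.
\end{equation}
If $W$ supports $q$, then so does every superset of $W$.

\begin{lemma}\label{lem:support}
Given $q$ and $W$, one can build in time $2^{O(N^2)}$ a list of at most $2^N$ local systems of weight $O(N^2)$ whose solutions, taken together, are exactly the witnesses that $W$ supports $q$. All their tests use RBEs of $S_1$ or $S_2$, and the negative ones use RBEs from definitions of types in $\Gamma^-$.
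\end{lemma}
\begin{proof}
We have $|\Sigma\times\Gamma|\le N^2$ and $|K|\le N2^{N+N^2}$. Enumerate the ways of assigning truth values to the RBEs of the literals in $\delta(t)$, for $t\in X\cup\Gamma^-$, such that $\delta(t)$ is true iff $t\in X$. Each assignment gives a system, with a test $(E,A_t)$ of the assigned sign for each literal $E$ or $\neg E$ of $\delta(t)$. For $t\notin\Gamma^-$, the formula $\delta(t)$ is monotone and is required to be true, so its negative tests can be omitted.
\end{proof}

\begin{definition}\label{def:cert}
A \emph{certificate} is a set $W$ of positions with a mapping $\mu:W\to\nat$ such that:
\begin{enumerate}
\item some $(X,F)\in W$ has $X\cap\main_2=\emptyset$;
\item each $q\in W$ with empty focus is supported by $W$;
\item each $q\in W$ with nonempty focus is supported by $\{q'\in W\mid\mu(q')<\mu(q)\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
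A counter-example exists iff a certificate exists. Moreover, if the support conditions of a certificate have witnesses $x$ with $x(K)\le J$, for some $J\ge1$, then there is a counter-example with at most $3^NJ$ nodes.
\end{lemma}
\begin{proof}
``$\Rightarrow$'' Let $G$ be a counter-example. Let $W$ consist of all pairs $(T_G(v),F)$ with $v\in V$ and $F\subseteq\Gamma^-\setminus T_G(v)$. These are positions because $G\in L(S_1)$, and condition~1 holds because $G\notin L(S_2)$. With $\max\emptyset=0$, define
\[
\mu(X,F)=\min_{v\,:\,T_G(v)=X}\ \max_{t\in F}\ \rho(v,t).
\]
Fix $q=(X,F)\in W$ and a node $v$ attaining this minimum. Give each edge $(v,a,w)$ the kind $(a,T_G(w),R)$, where $R$ consists of the pairs $(t,t')\in(\Gamma^-\setminus X)\times(\Gamma^-\setminus T_G(w))$ of equal level with $\rho(w,t')<\rho(v,t)$. Let $x$ count the edges of each kind.

We check~\eqref{eq:support}. For $t\in X$, the product $P_{A_t}(x)$ is the product of $v$ under $T_G$, so it satisfies $\delta(t)$. Let $t\in\Gamma^-\setminus X$. At the start of round $\rho(v,t)$ of level $\lambda(t)$, a node $w$ has a type $t'$ of that level iff $t'\in T_G(w)$ or $\rho(w,t')\ge\rho(v,t)$. Hence $P_{A_t}(x)$ agrees with the product of $v$ at that moment, on all symbols occurring in $\delta(t)$. Since $t$ is removed from $v$ in this round, $P_{A_t}(x)$ does not satisfy $\delta(t)$.

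The successor $(T_G(w),F')$ given by an edge $(v,a,w)$ belongs to $W$. If $F\neq\emptyset$, then $\mu(q)\ge1$, and each $t'\in F'$ has $\rho(w,t')<\rho(v,t)\le\mu(q)$ for some $t\in F$. Thus $\mu(T_G(w),F')<\mu(q)$. This proves conditions~2 and~3.

\smallskip
``$\Leftarrow$'' We build a graph $G$ with nodes $W\times[1,J]$. For $q\in W$, take the witness $x$ of its support condition and list its kinds with multiplicity as $k_1,\ldots,k_m$, where $m\le J$. For each $j\in[1,m]$, every node $(q,i)$ gets an edge of kind $k_j$ to $(\mathrm{succ}(q,k_j),j)$, carrying the label of $k_j$. These $m$ edges have distinct targets. Let $T((X,F),i)=X$. By~\eqref{eq:support},
\begin{equation}\label{eq:post}
\text{the product of $v$ under $T$ satisfies $\delta(t)$, for all nodes $v$ and all $t\in T(v)$.}
\end{equation}
We claim that $T(v)\subseteq T_G(v)$ and $T(v)\cap\Gamma^-=T_G(v)\cap\Gamma^-$ for all $v$. It follows that every node has a type in $\main_1$ and some node has no type in $\main_2$, so $G$ is a counter-example.

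Types outside $\Gamma^-$ belong to a negation-free schema with one level, so~\eqref{eq:post} gives the inclusion for them. For $\Gamma^-$ we use induction on the level $j$. Suppose that $T$ and $T_G$ agree on the types of $\Gamma^-$ below level $j$. Then~\eqref{eq:post} and the maximality of $T_G$ give the inclusion at level $j$. Call a pair $(v,t)$ \emph{faulty} if $t\in\Gamma^-$ has level $j$ and $t\in T_G(v)\setminus T(v)$. It remains to show that no pair is faulty.

Let $(v,t)$ be faulty and let $x$ be the witness used at $v$. The product of $v$ under $T_G$ satisfies $\delta(t)$, but $P_{A_t}(x)$ does not. Both products have one factor per edge, and corresponding factors agree on the types of $\Gamma^-$ below level $j$. Moreover, $\delta(t)$ is monotone in the types of level $j$. So there are an edge $(v,a,w)$, of kind $k=(a,Y,R)$, and a type $t'\in T_G(w)\cap\Gamma^-$ of level $j$ with $\sym{a}{t'}\notin A_t(k)$. This means that $t'\notin Y=T(w)$ and $(t,t')\in R$. In particular, $(w,t')$ is faulty.

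Repeating this step gives an infinite sequence of faulty pairs $(v_i,t_i)$, where $(t_i,t_{i+1})$ belongs to the relation of an edge from $v_i$ to $v_{i+1}$. Let $F_i$ be the focus at $v_i$. Since $\mu$ decreases along every edge leaving a nonempty focus, $F_i=\emptyset$ for infinitely many $i$. But if $F_i=\emptyset$, then $t_{i+1}\in F_{i+1}$, and by induction $t_{i'}\in F_{i'}$ for all $i'>i$. This is a contradiction.
\end{proof}

\subsection{Large Counter-Examples}\label{sec:gadget}

The following construction is used for both of our lower bounds. Fix $n\ge1$. A label $b$ written on its own abbreviates the symbol $\sym{b}{\ty{leaf}}$. Define
\[
\ty{leaf}\to\varepsilon,\qquad \ty{cell}\to p_1^?\pop\dots\pop p_n^?\pop c^?\pop c^?.
\]
A node of type $\ty{cell}$ has a \emph{value} $(\xi,\gamma)\in\{0,1\}^n\times[0,2]$. The bit $\xi_i$ tells whether it has a $p_i$-edge, and the \emph{color} $\gamma$ is its number of $c$-edges. A \emph{pattern} prescribes a color and at most two bits. Each of the $O(n^2)$ patterns $\pi$ becomes a type, which holds exactly at the cells whose value fits $\pi$. Its definition is obtained from that of $\ty{cell}$ by deleting some symbols and making others mandatory.

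A set $Z$ of values is \emph{thin} if it has at most two values of each color. Let $\Pi(Z)$ be the set of patterns that no value of $Z$ fits. If $Z$ is thin, a value fits some pattern of $\Pi(Z)$ iff it is not in $Z$. Indeed, one bit suffices to separate it from each other value of the same color.

Let $\fam$ be a family of thin sets given by a Boolean circuit. By this we mean that the circuit either rejects its input or outputs a list of the values of a thin set, and that $\fam$ is the set of outputs. Add gates $z_\pi$ that compute whether $\pi\in\Pi(Z)$ for the output $Z$. The Tseitin encoding, with a clause forcing acceptance, gives in polynomial time a CNF formula $C_1\wedge\dots\wedge C_h$. As we range over its models, the sets $\{\pi\mid z_\pi\text{ is true}\}$ are exactly the sets $\Pi(Z)$ with $Z\in\fam$.

Take fresh labels $b_1,\ldots,b_h$. For a literal $\kappa$, let $E_\kappa$ be the $\pop$-composition of all $b_j^?$ with $\kappa\in C_j$, together with $(\sym{a}{\pi})^*$ if $\kappa=z_\pi$. An empty composition is $\varepsilon$. Let $z_1,\ldots,z_r$ be all the variables of the formula, and put
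\[
\Cl_\fam=b_1\pop\dots\pop b_h,\qquad
\Av_\fam=(E_{z_1}\mid E_{\neg z_1})\pop\dots\pop(E_{z_r}\mid E_{\neg z_r}).
\]

\begin{lemma}\label{lem:avoid}
Consider a set of edges consisting of one $b_j$-edge to a leaf for each $j\in[1,h]$, and any number of $a$-edges to cells. Under the canonical typing, the product of their factors matches $\Av_\fam$ iff some $Z\in\fam$ contains the value of none of these cells.
\end{lemma}
\begin{proof}
Resolving the disjunctions of $\Av_\fam$ amounts to choosing a truth assignment. In the resulting expression all symbols are optional, and the symbols $\sym{a}{\pi}$ can be repeated. So it is matched iff it contains a suitable symbol for each edge. For the $b_j$-edges, this says that the assignment is a model. The available patterns then form a set $\Pi(Z)$, and every $Z\in\fam$ arises in this way. An $a$-edge has a suitable symbol iff the value of its target is not in $Z$.
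\end{proof}

\begin{proposition}\label{prop:large}
There are plain schemas of size $n^{O(1)}$ that have a counter-example, but none with fewer than $2^{2^n-1}$ nodes.
\end{proposition}
\begin{proof}
Read $\xi$ as a number in $[0,2^n-1]$. Let $\fam_1$ consist of the sets $\{(\xi,0),(\xi,1)\}$, let $\fam_2$ consist of the single set $\{(0,0)\}$, and let $\fam_3$ consist of the sets $\{(\xi+1,0),(\xi,1)\}$ with $\xi<2^n-1$. Build $\Cl_i$ and $\Av_i$ for $\fam_i$, using disjoint sets of fresh labels. Let $\#$ be a further label. Let $a_\gamma$ be the symbol $\sym{a}{\pi}$, where $\pi$ prescribes only the color $\gamma$. The schema $S_1$ has the types $\ty{leaf}$, $\ty{cell}$ and
\[
\ty{root}\to\Cl_1\pop\Cl_2\pop\Cl_3\pop\big((\sym{a}{\ty{cell}})^{[2^n,2^n]}\pop\#\big)^+.
\]
The schema $S_2$ has the types $\ty{leaf}$, $\ty{cell}$, the patterns, and
\begin{align*}
\ty{root}_1&\to\Av_1\pop\Cl_2\pop\Cl_3\pop\big[\,((\sym{a}{\ty{cell}})^?\pop\#)^*\pop\#\,\big],\\
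\ty{root}_2&\to\Cl_1\pop\Av_2\pop\Cl_3\pop\big[\,\#^*\,\big],\\
\ty{root}_3&\to\Cl_1\pop\Cl_2\pop\Av_3\pop\big[\,(a_1\pop\#)^*\pop(a_0^?\pop a_0^?\pop\#)^*\pop a_0^?\pop\#\,\big].
\end{align*}
A graph of $L(S_1)$ is a counter-example iff some node has type $\ty{root}$ and none of the types $\ty{root}_i$.

A node of type $\ty{root}$ has $J\ge1$ edges labeled $\#$ and $2^nJ$ edges labeled $a$. Let $\alpha_\xi$ and $\beta_\xi$ count its $a$-successors of values $(\xi,0)$ and $(\xi,1)$. In each $\ty{root}_i$, all $\#$-edges go to the part in square brackets. This part then accepts, in the three cases:
\begin{enumerate}
\item fewer than $J$ edges labeled $a$;
\item no edge labeled $a$;
\item $j_0$ edges to cells of color $0$ and $j_1$ edges to cells of color $1$, where $j_0+2j_1<2J$.
\end{enumerate}
By Lemma~\ref{lem:avoid}, for some $Z\in\fam_i$ it must take all edges to cells with value in $Z$, and it need not take any other $a$-edge. Hence the node has none of the three types iff
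\[
\alpha_\xi+\beta_\xi\ge J\ \text{ for all }\xi,\qquad \alpha_0\ge1,\qquad \alpha_{\xi+1}+2\beta_\xi\ge2J\ \text{ for all }\xi<2^n-1.
\]
There are only $2^nJ$ edges labeled $a$, so the first condition forces $\beta_\xi=J-\alpha_\xi$. The third then becomes $\alpha_{\xi+1}\ge2\alpha_\xi$, and the node has at least $2^{2^n-1}$ successors. Conversely, a tree with $J=2^{2^n-1}$, $\alpha_\xi=2^\xi$ and $\beta_\xi=J-2^\xi$ is a counter-example.
\end{proof}

\section{An Exponential Description of Matching}

The statement that $P_A(x)$ matches $E$ is naturally written with one existentially quantified variable for each kind and each symbol. There are exponentially many such variables, and a negative test quantifies them universally. We first reduce their number to a linear one, using the structure of linear products, and then eliminate them.

\subsection{The Monomials of a Linear Product}

Fix $A:K\to2^D$ and $x\in\nat^K$. For $B\subseteq D$, define
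\[
f_x(B)=\sum_{k\,:\,A(k)\subseteq B}x_k,\qquad\qquad g_x(B)=\sum_{k\,:\,A(k)\cap B\neq\emptyset}x_k.
\]
These count the factors that must, respectively may, contribute a symbol of $B$. Both are linear in $x$. A \emph{box} is a set $\{y\in\nat^D\mid l\le y\le u\}$, where $l\in\nat^D$, $u\in(\nat\cup\{\infty\})^D$ and $l\le u$.

The next lemma is a classical consequence of Hall's theorem (see~\cite{MD58}). For us it replaces the exchange property of~\cite[Section~4.1]{BIZ26}, which also rests on alternating paths.

\begin{lemma}\label{lem:hall}
\begin{enumerate}
\item The product $P_A(x)$ has a monomial in the box with bounds $l,u$ iff $f_x(B)\le u(B)$ and $l(B)\le g_x(B)$ for all $B\subseteq D$.
\item A bag $y$ is a monomial of $P_A(x)$ iff $y(D)=x(K)$ and $f_x(B)\le y(B)$ for all $B\subseteq D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every monomial $y$ satisfies $y(D)=x(K)$ and $f_x(B)\le y(B)\le g_x(B)$. So the conditions are necessary in both cases.

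(1) Replace each infinite $u_s$ by $x(K)+l(D)$, which preserves the inequalities. Form a bipartite graph with the factors on one side and $u_s$ copies of each symbol $s$ on the other. Mark $l_s$ of these copies, and join each factor to all copies of its symbols.

A set of factors whose symbols make up $B$ has at most $f_x(B)$ elements and exactly $u(B)$ neighbors. By Hall's theorem, some matching covers all factors, and therefore every maximum matching does. A set of marked copies whose symbols make up $B$ has at most $l(B)$ elements and exactly $g_x(B)$ neighbors. So some matching covers all marked copies. Enlarge it to a maximum matching along augmenting paths, which keeps covered vertices covered. The result selects a monomial in the box.

(2) We have $g_x(B)=x(K)-f_x(D\setminus B)\ge y(D)-y(D\setminus B)=y(B)$. Now apply (1) with $l=u=y$.
\end{proof}

\begin{example}
The monomials of $s_1^{x_1}(s_1+s_2)^{x_2}s_2^{x_3}$ are the bags with $y_1+y_2=x_1+x_2+x_3$, $y_1\ge x_1$ and $y_2\ge x_3$. So this product matches $(s_1\pop s_2)^*$ iff $x_1+x_2+x_3$ is even and $|x_1-x_3|\le x_2$.
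\end{example}

\subsection{Eliminating the Choice of a Monomial}

The following is the usual translation of RBEs into linear arithmetic.

\begin{lemma}\label{lem:rbe}
Let $E$ be an RBE over $D$, with $\mathrm{size}(E)\le n$ and $|D|\le n$. In time $2^{O(n)}$ one can build at most $2^n$ systems of linear inequalities in unknowns $(y,z)$, such that $y\in L(E)$ iff one of them has a solution $(y,z)$ in natural numbers. Each system has at most $2n$ unknowns, $O(n)$ rows, and integer entries of absolute value at most $2^n$.
\end{lemma}
\begin{proof}
Take an unknown $z_H$ for each occurrence $H$ of a subexpression. Require that $z_E=1$, that $y_s$ is the sum of the $z_H$ over the occurrences $H$ of the symbol $s$, and that:
\begin{itemize}
\item $z_H=z_{H_1}+z_{H_2}$, if $H=(H_1\mid H_2)$;
\item $z_H=z_{H_1}=z_{H_2}$, if $H=(H_1\pop H_2)$;
\item either $z_H=z_{H_1}=0$, or $z_H\ge1$ and $l z_H\le z_{H_1}\le u z_H$, if $H=H_1^{[l,u]}$. The last inequality is omitted when $u=\infty$.
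\end{itemize}
By induction on $H$, the bags contributed by the symbols inside $H$, when $z_H=j$, are exactly those of $j\cdot L(H)$. For repetition, we use that the sums of $j\ge1$ integers from $[l,u]$ fill $[jl,ju]$. Each way of resolving the alternatives gives one system.
\end{proof}

We need two results from integer programming.

\begin{proposition}\label{prop:ip}
Let $M\in\zed^{m\times d}$ and $b\in\zed^m$, and suppose that $Mw\le b$ has an integer solution.
\begin{enumerate}
\item {\rm\cite{GS78}} It has an integer solution of size polynomial in the size of $M$ and $b$.
\item {\rm\cite[Theorem~1, with the zero objective]{CGST86}} If all subdeterminants of $M$ have absolute value at most $\Delta$, then for each real solution $w^*$ there is an integer solution $w$ with $\|w-w^*\|_\infty\le d\Delta$.
\end{enumerate}
\end{proposition}

A \emph{quantifier-free formula} is a Boolean combination of linear inequalities and of constraints stating that an affine term is divisible by a constant. All coefficients are integers.

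\begin{lemma}\label{lem:elim}
Let $(E,A)$ be a test of a local system of weight $n$. In time $2^{O(n^3)}$ one can build a quantifier-free formula that holds for $x\in\nat^K$ iff $P_A(x)$ matches $E$.
\end{lemma}
\begin{proof}
Extend each system of Lemma~\ref{lem:rbe} by the conditions of Lemma~\ref{lem:hall}(2) and by the nonnegativity of $w=(y,z)$. This gives at most $2^n$ systems of the form
\begin{equation}\label{eq:system}
Mw\le b(x),
\end{equation}
and $P_A(x)$ matches $E$ iff one of them has an integer solution. Each has $m=2^{O(n)}$ rows but only $d\le2n$ unknowns. The vector $b(x)$ is affine in $x$, with integer coefficients. The matrix $M$ does not depend on $x$, and its subdeterminants are bounded by $\Delta=d!\,2^{nd}=2^{O(n^2)}$. It suffices to treat one such system.

Suppose that~\eqref{eq:system} has an integer solution for a given $x$. Its real solutions form a nonempty polyhedron in the nonnegative orthant, so this polyhedron has a vertex $w^*$. Thus $M_Iw^*=b_I(x)$ for some set $I$ of $d$ rows such that the submatrix $M_I$ is invertible. By Proposition~\ref{prop:ip}(2), there is an integer solution $w$ with $\|w-w^*\|_\infty\le d\Delta$. Its slack on the rows of $I$,
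\[
r=b_I(x)-M_Iw=M_I(w^*-w),
\]
is an integer vector in $[0,d^22^n\Delta]^d$. Hence $w$ is equal to
\[
w_{I,r}(x)=M_I^{-1}\big(b_I(x)-r\big).
\]
Consequently, \eqref{eq:system} has an integer solution iff
\[
\bigvee_{I,\,r}\Big(w_{I,r}(x)\in\zed^d\ \wedge\ M\,w_{I,r}(x)\le b(x)\Big),
\]
where $I$ ranges over the sets of $d$ rows with $M_I$ invertible, and $r$ over $[0,d^22^n\Delta]^d$. There are at most $m^d(d^22^n\Delta+1)^d=2^{O(n^3)}$ disjuncts. After multiplication by $|\det M_I|$, each consists of $d$ divisibility constraints and $m$ inequalities. These have $|K|<2^n$ variables and coefficients of $O(n^2)$ bits.
\end{proof}

\begin{lemma}\label{lem:local}
A solvable local system of weight $n$ has a solution with $x(K)\le2^{2^{O(n^3)}}$. Solvability can be decided in nondeterministic time $2^{O(n^3)}$.
\end{lemma}
\begin{proof}
Take the conjunction of $x\ge0$, the formulas of Lemma~\ref{lem:elim} for the positive tests, and their negations for the negative tests. This is a quantifier-free formula $\varphi$ of size $2^{O(n^3)}$ that defines the solutions.

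Fix a solution and record the truth value of every atom of $\varphi$. The negation of an inequality is again an inequality over the integers. Divisibility of a term $\tau$ by $p$ is expressed by $\tau=pz$, and its negation by $1\le\tau-pz\le p-1$, with a fresh integer unknown $z$. We obtain a solvable integer program of size $2^{O(n^3)}$, all of whose solutions satisfy $\varphi$. By Proposition~\ref{prop:ip}(1), one of them has $2^{O(n^3)}$ bits. The algorithm guesses such a vector $x$ and evaluates $\varphi$.
\end{proof}

\subsection{The Main Result}

\begin{theorem}\label{thm:main}
Containment is \conexptime-complete, both for plain schemas and for schemas with Boolean connectives and stratified negation. For inputs of size $N$, non-containment can be decided in nondeterministic time $2^{O(N^6)}$. If there is a counter-example, then there is one with $2^{2^{O(N^6)}}$ nodes.
\end{theorem}
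\begin{proof}
By Lemma~\ref{lem:cert}, it suffices to guess and check a certificate. Only the relative order of the values of $\mu$ matters, so we guess $W$ and $\mu:W\to[0,3^N]$. Condition~1 of Definition~\ref{def:cert} is checked directly. For each of the at most $3^N$ support conditions, we guess one of the local systems of Lemma~\ref{lem:support} and solve it by Lemma~\ref{lem:local}. These systems have weight $O(N^2)$, which gives the time bound.

By Lemma~\ref{lem:local}, the witnesses can be chosen with $x(K)\le2^{2^{O(N^6)}}$. Lemma~\ref{lem:cert} then gives the bound on the counter-example. Hardness for plain schemas is known~\cite{SW19}, and also follows from Theorem~\ref{thm:hard} below.
\end{proof}

\section{Decision Problems for Flat Expressions}

An RBE is \emph{flat} if repetition is applied only to single symbols. It is \emph{basic} if all its intervals are $?$, $+$ or $*$. The shape graphs of~\cite{SW19} are the plain schemas whose RBEs are flat, basic and disjunction-free. We show that either of the last two restrictions can be dropped within \exptime, whereas dropping both gives \conexptime-hardness.

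The sum of two boxes is a box. Hence the language of a flat RBE $E$ is a union of at most $2^{\mathrm{size}(E)}$ boxes, one for each way of resolving its disjunctions. We call them the boxes of $E$. If $E$ is also basic, their bounds satisfy $l(B)\le\mathrm{size}(E)$, and $u(B)\le\mathrm{size}(E)$ whenever $u(B)$ is finite.

For the disjunction-free case we use a theorem of Eisenbrand and Shmonin~\cite{ES06}. It states that if $M$ is an integer matrix with $m$ rows and entries of absolute value at most $C\ge1$, and $Mw=b$ has a solution in natural numbers, then it has one with at most $2m\log_2(4mC)$ nonzero entries.

\begin{lemma}\label{lem:box}
Solvability of local systems whose negative tests use flat disjunction-free RBEs can be decided in deterministic time exponential in the weight $n$.
\end{lemma}
\begin{proof}
The RBE of a negative test has a single box. By Lemma~\ref{lem:hall}(1), the test is passed iff $f_x(B)\ge u(B)+1$ or $g_x(B)\le l(B)-1$ for some $B$. The first alternative requires $u(B)$ to be finite. Choose one such inequality for each negative test, and one system of Lemma~\ref{lem:rbe}, in unknowns $(y^i,z^i)$, for each positive test $i$. We try all of these exponentially many choices.

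Refine each kind $k$ by specifying a symbol of $A_i(k)$ for each positive test $i$. Take one unknown for the multiplicity of each of the at most $2^nn^n$ refined kinds. Substitute the appropriate sum of these unknowns for each $x_k$, and equate each $y^i_s$ with the sum over the refined kinds that specify $s$ for test $i$. The local system is solvable iff one of the resulting integer programs has a solution in natural numbers.

Each program has exponentially many unknowns, but only $O(n^2)$ rows, with entries of $O(n)$ bits. Add slack variables to obtain equations. By~\cite{ES06}, a solvable program has a solution with $n^{O(1)}$ nonzero unknowns. We try all exponentially many sets of that many unknowns. Each leaves a program of polynomial size, which is solved in exponential time by exhaustive search, using Proposition~\ref{prop:ip}(1).
\end{proof}

For the basic case we use the cut-off idea of~\cite[Section~4.1]{BIZ26}: when symbols are counted up to a threshold, a subproduct of polynomial length already has the same maximal monomials. Such a subproduct does not suffice here, because deleting factors can create a match for a negative test. We therefore complete it with all kinds that can safely be added.

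\begin{lemma}\label{lem:basic}
Solvability of local systems whose tests all use flat basic RBEs can be decided in deterministic time exponential in the weight $n$.
\end{lemma}
\begin{proof}
Write $f^i_x$ and $g^i_x$ for the functions associated with $A_i$. Let $x$ be a solution, viewed as a collection of $x(K)$ items, each with a kind. For each positive test $i$, every item selects a symbol, so that the resulting monomial lies in a box of $E_i$, with bounds $l^i,u^i$. For each test $i$ and symbol $s$, mark items as follows:
\begin{itemize}
\item if $i$ is positive, mark all items that select $s$ when $u^i_s$ is finite, and $l^i_s$ of them otherwise;
\item if $i$ is negative, mark $\min(n,g^i_x(\{s\}))$ items whose kind $k$ has $s\in A_i(k)$.
\end{itemize}
Let $c\le x$ count the marked items, so that $c(K)\le n^3$. Call a kind $k$ \emph{free} if
\begin{itemize}
\item for each positive test $i$, some $s\in A_i(k)$ has $u^i_s=\infty$, and
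\item for each negative test $i$, every $s\in A_i(k)$ has $g^i_c(\{s\})\ge n$.
\end{itemize}
By the choice of marks, every unmarked item has a free kind. Let $\hat x$ be obtained from $c$ by adding $n+1$ items of each free kind. We show that $\hat x$ is a solution.

For a positive test, the symbols selected by the marked items still form a bag in the chosen box. Each added item can select a symbol with infinite upper bound, so the test is passed.

Consider a negative test $i$ and any box of $E_i$, with bounds $l,u$. By Lemma~\ref{lem:hall}(1), one of the following holds for some $B\subseteq D$.
\begin{itemize}
\item $g^i_x(B)<l(B)$. Since $l(B)\le n$, all $s\in B$ have $g^i_c(\{s\})<n$. So $A_i(k)\cap B=\emptyset$ for all free kinds $k$, and $g^i_{\hat x}(B)=g^i_c(B)\le g^i_x(B)<l(B)$.
\item $f^i_x(B)>u(B)$. Then $u(B)$ is finite, hence at most $n$. If some free kind has $A_i(k)\subseteq B$, then $f^i_{\hat x}(B)\ge n+1>u(B)$. Otherwise $f^i_{\hat x}(B)=f^i_c(B)=f^i_x(B)>u(B)$.
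\end{itemize}
In both cases $P_{A_i}(\hat x)$ has no monomial in the box, so the test is passed.

The vector $\hat x$ is determined by $c$ and by the boxes chosen for the positive tests. This leaves at most $(|K|+1)^{n^3}2^n$ candidates. Each is checked in exponential time by Lemma~\ref{lem:hall}(1).
\end{proof}

In the next theorem, the restrictions concern the RBEs. Definitions may still use $\wedge$, $\vee$ and, unless stated otherwise, stratified negation.

\begin{theorem}\label{thm:exp}
Deciding $L(S_1)\subseteq L(S_2)$ is \exptime-complete in each of the following cases:
\begin{enumerate}
\item the RBEs of $S_2$ are flat and disjunction-free, and $S_1$ either has the same property or is negation-free;
\item the RBEs of both schemas are flat and basic.
\end{enumerate}
\end{theorem}
\begin{proof}
Both cases include shape graphs, so hardness follows from~\cite{SW19}. By Lemma~\ref{lem:support}, combined with Lemma~\ref{lem:box} in case~1 and Lemma~\ref{lem:basic} in case~2, support can be decided in exponential time.

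For a set $W$ of positions, let $\Psi(W)$ be the least set $U$ that contains every position with empty focus supported by $W$, and every position with nonempty focus supported by $U$. The mapping $\Psi$ is monotone. Its greatest fixpoint $W^*$ is computed by two nested iterations, with $2^{O(N)}$ support queries.

The set $W^*$ satisfies conditions~2 and~3 of Definition~\ref{def:cert}, where $\mu(q)$ is the step at which $q$ enters $\Psi(W^*)$. Conversely, every certificate $(W,\mu)$ has $W\subseteq\Psi(W)$, by induction on $\mu$, and therefore $W\subseteq W^*$. So a certificate exists iff $W^*$ satisfies condition~1. We conclude by Lemma~\ref{lem:cert}.
\end{proof}

\begin{theorem}\label{thm:hard}
Deciding $L(S_1)\subseteq L(S_2)$ is \conexptime-complete for plain, non-recursive schemas in which the RBEs of $S_1$ are flat and disjunction-free and those of $S_2$ are flat and basic.
\end{theorem}
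\begin{proof}
The upper bound is that of Theorem~\ref{thm:main}. For hardness, we use 3-colorability of an undirected graph on $\{0,1\}^n$ whose adjacency relation is given by a circuit. This problem is \nexptime-complete~\cite{PY86}. In the notation of Section~\ref{sec:gadget}, let $\fam$ consist of the sets
\[
\{\xi\}\times[0,2]\qquad\text{and}\qquad\{\xi,\xi'\}\times\big([0,2]\setminus\{\gamma\}\big),
\]
for all vertices $\xi$, all edges $\{\xi,\xi'\}$ and all colors $\gamma$. These sets are thin, and a circuit for $\fam$ can be built in polynomial time.

The schema $S_1$ has the types $\ty{leaf}$, $\ty{cell}$ and $\ty{root}\to\Cl_\fam\pop(\sym{a}{\ty{cell}})^{[2^n,2^n]}$. The schema $S_2$ has the types $\ty{leaf}$, $\ty{cell}$, the patterns, and $\ty{root}'\to\Av_\fam$. Both have the required form. In fact, each is a shape graph except for one definition.

A graph of $L(S_1)$ is a counter-example iff some node has type $\ty{root}$ but not $\ty{root}'$. Every multiset of $2^n$ values is realized by the $a$-successors of the root of some tree in $L(S_1)$. By Lemma~\ref{lem:avoid}, a counter-example therefore exists iff some multiset of $2^n$ values meets every $Z\in\fam$. Such a multiset meets all sets $\{\xi\}\times[0,2]$ iff it contains exactly one value $(\xi,\chi(\xi))$ for each $\xi$. It then meets $\{\xi,\xi'\}\times([0,2]\setminus\{\gamma\})$ iff $\chi(\xi)$ and $\chi(\xi')$ are not both equal to $\gamma$. Hence containment fails iff the given graph has a proper 3-coloring.
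\end{proof}

\section{Conclusions}

Containment of shape expression schemas is \conexptime-complete, with or without stratified negation, and smallest counter-examples are doubly exponential in the worst case. The upper bound comes from describing the monomials of a linear product with few unknowns. Our results do not cover the constraints on incoming edges and on data values that ShEx~2.0 also offers.

\end{document}
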